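\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Hil}{{\mathcal H}}
\newcommand{\skrL}{{\mathcal L}}
\newcommand{\skrC}{{\mathcal C}}
\newcommand{\skrV}{{\mathcal V}}
\newcommand{\Nideal}{{\mathfrak N}}
\newcommand{\compl}{{\mathbb C}}
\newcommand{\real}{{\mathbb R}}
\newcommand{\tor}{{\mathbb T}}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}

\begin{document}
\title[C$^*$-algebras of Kac--Moody groups]{C$^*$-algebras of Kac--Moody groups\\ and of their quantum deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
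We construct group C$^*$-algebras for a class of infinite dimensional groups containing all $2$-spherical Kac--Moody groups, and for the $q$-deformations of their unitary forms. The representations of these algebras are exactly the continuous unitary representations. The algebras carry a proper comultiplication with the cancellation property and an antipode with polar decomposition. For the undeformed unitary forms of infinite type there is no Haar weight.
\end{abstract}

\maketitle

\section{Introduction}

The C$^*$-algebra of a locally compact group is built from the Haar measure. In the quantum theory the Haar weight is even more prominent: it is an axiom both for Kustermans and Vaes \cite{KV} and for Masuda, Nakagami and Woronowicz \cite{MNW}. The authors of \cite{MNW} regard this as provisional. They would like to start from a C$^*$-algebra with a proper comultiplication, the cancellation law and a condition expressing the existence of inverses, and to obtain the weight as a theorem. They also point out how few non-compact examples are available. Both concerns lead to the same question: which objects have this topological structure when no measure is given in advance?

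We show that infinite dimensional groups do. Kac--Moody groups of infinite type and loop groups are not locally compact and have no convolution algebra $L^1$. We prove that they nevertheless have a separable group C$^*$-algebra, provided that their rank two subgroups are finite dimensional. This algebra accounts for {\em all} continuous unitary representations. The same construction works for the Drinfeld--Jimbo deformations. Thus these quantum Kac--Moody algebras, among them the quantum affine algebras with at least three simple roots, exist on the C$^*$-level.

A C$^*$-algebra whose representations are all the continuous unitary representations of a given group is known as a {\em full host algebra} \cite{Gr}. Grundling and Neeb \cite{GN} raised the problem of deciding which groups have one. If every representation is a direct sum of irreducible ones, as for the full permutation group of $\mathbb N$, a sum of algebras of compact operators will do. Beyond such cases little was expected, since already the dual of an infinite dimensional vector space has no natural locally compact topology (see the survey \cite{Ne}). The constructions known to us for loop groups therefore treat restricted classes of representations, mainly the semibounded ones \cite{NSZ}. Our examples include $SL_3(\real[t])$, which contains an infinite dimensional vector space as a subgroup. It is the noncommutativity that makes the dual locally quasi-compact.

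The mechanism is as follows. If two connected subgroups generate a Lie group $L$, then the product of their C$^*$-algebras lies in $C^*(L)$. For compact $L$ this is Yuncken's essential orthotypicality \cite{Yu}. Voigt and Yuncken \cite{VY} proved a version for $SU_q(n)$, and used the resulting families of ideals in the analysis on flag manifolds. We extend the property to arbitrary connected Lie groups and to all compact semisimple quantum groups of rank two. Our main observation is that the property is needed only for {\em pairs} of generating subgroups, so the group they generate together may be infinite dimensional. Passing from pairs of subgroups to the whole group is a familiar strategy in the study of property (T) \cite{DJ,EJ,HK,CK}, and we take some generating families from there.

For the programme of \cite{MNW} these examples mean that the theory without weights is much larger than the theory with weights. The dual of the polynomial loop group of $SU(N)$, completed in its evaluation representations, satisfies the candidate axiom singled out in \cite{MNW}. It has no invariant weight at all.

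We should also say what is not achieved here. We do not find weight-free axioms equivalent to those of \cite{KV,MNW}. We verify the candidate axiom only in the example just mentioned, and we do not decide the existence of invariant weights for $q<1$. Our loops are polynomial, not smooth, and the loop group of $SU(2)$ is not covered.

The paper is arranged as follows. Section \ref{def} contains the definitions, the examples and the statements. In Section \ref{amal} we build a C$^*$-bialgebra out of finitely many C$^*$-bialgebras linked in pairs. Section \ref{class} applies this to groups and Section \ref{quant} to quantum groups. Section \ref{weights} deals with invariant weights. Two technical tools, product maps in Lie groups and the isometries defined by an invariant weight, are placed in the Appendix.

\section{Basic definitions and main results}\label{def}

The closed linear span of a set $X$ is denoted by $[X]$. Tensor products of C$^*$-algebras are minimal, and representations are non-degenerate unless we say otherwise. As in \cite{MNW}, $\Mor(A,B)$ is the set of $*$-homomorphisms $\alpha:A\to M(B)$ with $[\alpha(A)B]=B$. Morphisms and representations are tacitly extended to multipliers. Inner products are linear in the second variable, $\omega_{x,y}(a)=(x|ay)$, and $\sigma$ is the flip.

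\begin{Def}
A {\em C$^*$-bialgebra} is a C$^*$-algebra $A$ with a coassociative $\delta\in\Mor(A,A\otimes A)$. It is {\em proper with cancellation} if
\[
[\delta(A)(1\otimes A)]=[(A\otimes1)\delta(A)]=A\otimes A .
\]
A {\em polar pair} consists of an involutive antiautomorphism $R$ and a pointwise norm continuous one parameter automorphism group $\tau$ commuting with $R$, such that
\begin{equation}\label{polar}
\delta\circ R=\sigma\circ(R\otimes R)\circ\delta,\qquad \delta\circ\tau_t=(\tau_t\otimes\tau_t)\circ\delta .
\end{equation}
\end{Def}

We write $\pi\boxtimes\rho=(\pi\otimes\rho)\circ\delta$ for representations, $\varphi*\psi=(\varphi\otimes\psi)\circ\delta$ for functionals, and $\varphi*a=(\id\otimes\varphi)\delta(a)$. By an {\em invariant weight} we mean a nonzero, densely defined, lower semicontinuous weight $h$ such that $h(\varphi*a)=\varphi(1)h(a)$ for all $\varphi\in A^*_+$ and all $a\in A_+$ with $h(a)<\infty$. Faithfulness is not required.

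The next condition is proved in \cite{MNW} from the existence of the Haar weight, and is proposed there as an axiom for a theory without weights.

\begin{Def}
$(A,\delta)$ satisfies the {\em inversion axiom} if the correspondence $(a\otimes1)\delta(b)\mapsto\delta(a)(b\otimes1)$, $a,b\in A$, extends to a closed linear map on $A\otimes A$.
\end{Def}

Now we introduce our class of groups. Throughout, $I=\{1,\dots,n\}$.

\begin{Def}\label{pfd}
Let $G$ be a group generated by the images of homomorphisms $\iota_j:G_j\to G$, $j\in I$, where the $G_j$ are connected Lie groups. We call $G$ {\em pairwise finite dimensional} if for all $j\neq k$ there are a finite dimensional Lie group $L_{jk}$, continuous homomorphisms $G_j\to L_{jk}$ and $G_k\to L_{jk}$, and a homomorphism $L_{jk}\to G$ through which $\iota_j$ and $\iota_k$ factor. A unitary representation $U$ of $G$ is {\em admissible} if all $U\circ\iota_j$ are strongly continuous.
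\end{Def}

Equivalently, $U$ is continuous for the finest group topology on $G$ that makes all $\iota_j$ continuous. No smoothness or positivity of energy is assumed.

\begin{Exa}\label{exKM}
A generalized Cartan matrix $(a_{jk})_{j,k\in I}$ is {\em $2$-spherical} if $a_{jk}a_{kj}\le3$ for $j\ne k$. All simply laced matrices are $2$-spherical, and so are all affine ones with $n\ge3$. The complex Kac--Moody group \cite{KP} is generated by $n$ copies of $SL_2(\compl)$ acting on the integrable modules. Two of these copies act through the simply connected complex semisimple group attached to the corresponding $2\times2$ submatrix. So the group is pairwise finite dimensional. The same holds for its split real form, generated by the copies of $SL_2(\real)$, and for its {\em unitary form} $K$, generated by the copies of $SU(2)$.
\end{Exa}

\begin{Exa}\label{exloop}
Let $N\ge3$. For $1\le j<N$ let $G_j=SU(2)$ occupy the rows and columns $j,j+1$ of $SU(N)$, viewed as constant loops. Let $G_N=SU(2)$ be the group of loops
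$\tor\ni z\mapsto\left(\begin{smallmatrix}a&bz\\-\bar b\bar z&\bar a\end{smallmatrix}\right)$
placed in the rows and columns $1,N$. Denote by $\Lambda_N$ the group they generate; it is the polynomial loop group of $SU(N)$ \cite[\S5.2]{PS}. Put $D_l(z)=\operatorname{diag}(z,\dots,z,1,\dots,1)$, with $z$ repeated $l$ times, $1\le l<N$. If $j\ne l$, then $G_j$ and $G_N$ lie in $D_l\,SU(N)\,D_l^{-1}$. Hence $\Lambda_N$ is pairwise finite dimensional.
\end{Exa}

\begin{Exa}
Let $N\ge3$ and read indices modulo $N$. Let $S$ be a unital real algebra generated by a finite dimensional subspace $V\ni1$. The groups $G_j=1+Ve_{j,j+1}$ generate the elementary group $E_N(S)$, which is $SL_N(S)$ for $S=\real[t]$. Two of them either commute or lie in a finite dimensional group of unipotent $3\times3$ matrices. Similarly, fix $d$ and let $G_j$ consist of the transformations $x_j\mapsto x_j+f(x_{j+1})$ of $\real^N$, where $f$ is a polynomial of degree at most $d$. Two of these groups commute or generate a group of triangular maps of bounded degree. So they generate a pairwise finite dimensional group of polynomial diffeomorphisms.
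\end{Exa}

\begin{Thm}\label{main1}
Let $G$ be pairwise finite dimensional. There are a separable C$^*$-algebra $C^*(G)$ and a homomorphism $u$ from $G$ to the unitary group of $M(C^*(G))$ such that:
\begin{enumerate}
\item The maps $u\circ\iota_j$ are strictly continuous. The assignment $\pi\mapsto\pi\circ u$ is a bijection from the representations of $C^*(G)$ onto the admissible representations of $G$, and it preserves intertwiners.
\item $C^*(G)$ is a cocommutative C$^*$-bialgebra, proper with cancellation, with $\delta(u_g)=u_g\otimes u_g$. It has a polar pair with $\tau_t=\id$ and $R(u_g)=u_{g^{-1}}$.
\item If $G$ is a connected Lie group and the $\iota_j$ are continuous, then $C^*(G)$ is the usual group C$^*$-algebra.
\end{enumerate}
\end{Thm}

We pass to the quantum case. Let $(a_{jk})$ be $2$-spherical, let $d_j$ be positive integers with $d_ja_{jk}=d_ka_{kj}$, and let $0<q<1$ and $q_j=q^{d_j}$. For $J\subset I$ let $\mathcal U_J$ be the Drinfeld--Jimbo Hopf $*$-algebra generated by $E_j$, $F_j=E_j^*$ and commuting self-adjoint invertible $Q_j$ ($j\in J$). The defining relations are the quantum Serre relations and
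\[
Q_jE_kQ_j^{-1}=q_j^{a_{jk}/2}E_k,\qquad [E_j,F_k]=\delta_{jk}\frac{Q_j^2-Q_j^{-2}}{q_j-q_j^{-1}} .
\]
The comultiplication is $\delta(Q_j)=Q_j\otimes Q_j$, $\delta(E_j)=E_j\otimes Q_j+Q_j^{-1}\otimes E_j$. The antipode is $R\circ\tau_{i/2}$, where
\begin{equation}\label{Rtau}
R(E_j)=-E_j,\quad R(Q_j)=Q_j^{-1},\quad \tau_t(E_j)=q_j^{-2it}E_j,\quad\tau_t(Q_j)=Q_j .
\end{equation}
If $J$ has one or two elements, then $\mathcal U_J$ is of finite type. Let $A_J$ be the $c_0$-direct sum of the algebras $\skrL(V)$, where $V$ runs over the irreducible finite dimensional $*$-representations of $\mathcal U_J$ with $Q_j>0$. This is the dual of a compact quantum group $K_{J,q}$. In particular it is proper with cancellation, and \eqref{Rtau} defines a polar pair on it. Restriction of modules gives morphisms $\alpha_j\in\Mor(A_j,A_{jk})$.

\begin{Def}
An {\em admissible representation of $K_q$} is a family of representations $\pi_j$ of $A_j$ $(j\in I)$ on one Hilbert space, such that each pair $\pi_j,\pi_k$ comes from a representation of $A_{jk}$.
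\end{Def}

So the Drinfeld--Jimbo relations, each of which involves at most two indices, are required to hold in integrated form. The completion of any integrable unitarizable $\mathcal U_I$-module is admissible. For the affine algebra of Example \ref{exloop} the simplest such modules are $\compl^N$ with $E_j=e_{j,j+1}$ for $j<N$ and $E_N=ze_{N,1}$, $z\in\tor$.

\begin{Thm}\label{main2}
There are a separable C$^*$-algebra $C^*(K_q)$ and morphisms $\Pi_j\in\Mor(A_j,C^*(K_q))$ such that:
\begin{enumerate}
\item The assignment $\pi\mapsto(\pi\circ\Pi_j)_{j\in I}$ is a bijection from the representations of $C^*(K_q)$ onto the admissible representations of $K_q$, and it preserves intertwiners.
\item $C^*(K_q)$ is a C$^*$-bialgebra, proper with cancellation, and has a polar pair. The morphisms $\Pi_j$ intertwine $\delta$, $R$ and $\tau$.
\item Suppose that all $d_j=1$ and that each vertex of the Dynkin diagram has fewer than $q+q^{-1}$ neighbours. Then $C^*(K_q)$ contains a projection which acts in every representation as the projection onto the invariant vectors.
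\end{enumerate}
\end{Thm}

Through $\Pi_j$ the unbounded generators become elements affiliated with $C^*(K_q)$. Assertion 3 is a form of property (T). It holds for the quantum loop group of $SU(N)$ for every $q<1$, and it fails for $\Lambda_N$ (Remark \ref{notT}).

The last theorem compares these algebras with those of \cite{KV,MNW}.

\begin{Thm}\label{main3}
\begin{enumerate}
\item Let $K$ be the unitary form of a symmetrizable $2$-spherical Kac--Moody group. Then $C^*(K)$ has an invariant weight if and only if the Cartan matrix is of finite type.
\item Let $N\ge3$ and let $C^*_{\rm ev}(\Lambda_N)$ be the image of $C^*(\Lambda_N)$ in the direct sum of all finite tensor products of the evaluation representations $\operatorname{ev}_z$ on $\compl^N$ and their conjugates. It is a C$^*$-bialgebra, proper with cancellation, with a polar pair, and it satisfies the inversion axiom. Neither $C^*_{\rm ev}(\Lambda_N)$ nor $C^*(\Lambda_N)$ has an invariant weight.
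\end{enumerate}
\end{Thm}

\section{Amalgams of C$^*$-bialgebras}\label{amal}

In this section $(A_j,\delta_j)$, $j\in I$, are separable C$^*$-bialgebras, proper with cancellation. A {\em family} is a tuple $\pi=(\pi_j)$ of representations of the $A_j$ on a common Hilbert space. The operation $\boxtimes$ is applied to families componentwise.

\begin{Def}\label{linked}
Let $\skrC$ be a nonempty class of families on nonzero separable Hilbert spaces, closed under $\boxtimes$. We call $\skrC$ {\em linked} if for all $j\ne k$ there are a C$^*$-algebra $A_{jk}$ and morphisms $\alpha_j\in\Mor(A_j,A_{jk})$, $\alpha_k\in\Mor(A_k,A_{jk})$ such that:
\begin{enumerate}
\item $\alpha_j(A_j)\alpha_k(A_k)\subset A_{jk}$.
\item For each $\pi\in\skrC$ there is a representation $\pi_{jk}$ of $A_{jk}$ with $\pi_{jk}\circ\alpha_j=\pi_j$ and $\pi_{jk}\circ\alpha_k=\pi_k$.
\end{enumerate}
\end{Def}

Fix a linked class $\skrC$. Let $\Pi$ be the direct sum of one member from each unitary equivalence class in $\skrC$. Put $B_j=\Pi_j(A_j)$ and let $D$ be the C$^*$-algebra generated by $B_1,\dots,B_n$. For a word $w=j_1\cdots j_m$ put $B_w=[B_{j_1}\cdots B_{j_m}]$. Call $w$ {\em full} if every element of $I$ occurs in it. The algebra we are after is
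\begin{equation}\label{defA}
A=A_\skrC=\Big[\bigcup_{w\ {\rm full}}B_w\Big].
\end{equation}
It is clearly a separable ideal of $D$. The essential point is that an element of $A$ can be made to begin with any prescribed letter.

\begin{Prop}\label{key}
\begin{enumerate}
\item $[B_kA]=A$ for each $k\in I$.
\item $D\subset M(A)$ and $\Pi_k\in\Mor(A_k,A)$.
\item Restriction is a bijection from the representations of $D$ that are non-degenerate on every $B_k$ onto the representations of $A$. It preserves intertwiners.
\end{enumerate}
\end{Prop}

\begin{proof}
Ad 1. Let $(e_\nu)$ be an approximate unit of $A_k$. Take $j\ne k$, $a\in A_j$ and $b\in A_k$. The element $c=\alpha_j(a)\alpha_k(b)$ belongs to $A_{jk}$, so $\alpha_k(e_\nu)c\to c$ in norm. Applying the direct sum $\Pi_{jk}$ of the representations $\pi_{jk}$ we get
\[
B_jB_k\subset[B_kD].
\]
This also holds for $j=k$. Hence the right ideal $[B_kD]$ is stable under left multiplication by every $B_j$, and is a two-sided ideal of $D$. It contains $B_k$, so it contains $B_w$ whenever $k$ occurs in $w$. Thus $A\subset[B_kD]$. It follows that $\Pi_k(e_\nu)x\to x$ for all $x\in A$.

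Ad 2 and 3. Let $\rho$ be a representation of $D$. If $\rho$ is non-degenerate on each $B_k$, then the operators in $\rho(B_1\cdots B_n)\subset\rho(A)$ have total range, so $\rho$ is non-degenerate on $A$. The converse follows from Assertion 1. A non-degenerate representation of an ideal has a unique extension, with the same intertwiners. This proves Assertion 3. In particular $A$ acts non-degenerately on the space of $\Pi$, so $D\subset M(A)$. Now Assertion 1 says that $\Pi_k$ is a morphism.
\end{proof}

By \eqref{defA}, two morphisms defined on $A$ coincide if they coincide on each $B_j$.

\begin{Prop}\label{comult}
There is a unique $\delta\in\Mor(A,A\otimes A)$ such that $\delta\circ\Pi_j=(\Pi_j\otimes\Pi_j)\circ\delta_j$ for all $j$. The pair $(A,\delta)$ is a C$^*$-bialgebra, proper with cancellation.
\end{Prop}

\begin{proof}
The family $\Pi\boxtimes\Pi$ is a direct sum of members of $\skrC$. It therefore defines a representation $\delta$ of $D$ that satisfies the required formula. Cancellation in $A_j$ gives $[\delta(B_j)(1\otimes B_j)]=B_j\otimes B_j$. Using Proposition \ref{key} twice we obtain
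\[
[\delta(B_j)(1\otimes A)]=[\delta(B_j)(1\otimes B_j)(1\otimes A)]=B_j\otimes A .
\]
If $[\delta(B_w)(1\otimes A)]=[B_w\otimes_{\rm alg}A]$ for a word $w$, then
\[
[\delta(B_{jw})(1\otimes A)]=[\delta(B_j)(1\otimes A)(B_w\otimes1)]=[B_{jw}\otimes_{\rm alg}A].
\]
So this formula holds for all words. Summing over full words we get $[\delta(A)(1\otimes A)]=A\otimes A$. In the same way $[\delta(A)(A\otimes1)]=A\otimes A$, and taking adjoints gives the second cancellation identity. These identities show that $\delta\in\Mor(A,A\otimes A)$. Coassociativity holds on each $B_j$, hence on $A$.
\end{proof}

\begin{Prop}\label{antip}
Let $(R_j,\tau^j)$ be polar pairs for the $A_j$. Suppose that with each $\pi$ the class $\skrC$ contains the families $(\pi_j\circ\tau^j_t)$, $t\in\real$, and the family $\pi^c_j(a)=\pi_j(R_j(a))^\top$ on the conjugate Hilbert space. Then $A$ has a unique polar pair with $R\circ\Pi_j=\Pi_j\circ R_j$ and $\tau_t\circ\Pi_j=\Pi_j\circ\tau^j_t$.
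\end{Prop}

\begin{proof}
The families $(\Pi_j\circ\tau_t^j)$ and $\Pi^c$ are direct sums of members of $\skrC$, so they define representations of $D$. Let $\tau_t$ be the first one, and let $R$ be the second one followed by transposition. Both preserve each $B_j$, hence $D$ and $A$. The group law, the relations $R^2=\id$ and $R\tau_t=\tau_tR$, the pointwise continuity and \eqref{polar} hold on each $B_j$. So they hold on $D$.
\end{proof}

The antipode $\kappa=R\circ\tau_{i/2}$ is the expected one. Analytic continuation shows that for a full word and $a_l$ in the domain of $\kappa_{j_l}=R_{j_l}\circ\tau^{j_l}_{i/2}$,
\[
\kappa\big(\Pi_{j_1}(a_1)\cdots\Pi_{j_m}(a_m)\big)=\Pi_{j_m}(\kappa_{j_m}(a_m))\cdots\Pi_{j_1}(\kappa_{j_1}(a_1)).
\]

\section{Group C$^*$-algebras}\label{class}

\begin{Prop}\label{smooth}
Let $H_1,\dots,H_m$ and $L$ be connected Lie groups, and let $H_l\to L$ be continuous homomorphisms whose images generate $L$ as an abstract group. Let $\alpha_l\in\Mor(C^*(H_l),C^*(L))$ be the induced morphisms. Then
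\[
\alpha_1(C^*(H_1))\cdots\alpha_m(C^*(H_m))\subset C^*(L).
\]
\end{Prop}

\begin{proof}
It suffices to treat $x=\alpha_1(f_1)\cdots\alpha_m(f_m)$ with $f_l\in L^1(H_l)$. Let $P_r$ be the product map of Lemma \ref{sard}. The multiplier $(xx^*)^r$ is given by the image under $P_r$ of an absolutely continuous complex measure. By that lemma this image is absolutely continuous, so $(xx^*)^r\in C^*(L)$. Thus the class of $xx^*$ in the C$^*$-algebra $M(C^*(L))/C^*(L)$ is positive and nilpotent. It is therefore zero, and so is the class of $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The subgroup of $L_{jk}$ generated by the images of $G_j$ and $G_k$ is a connected Lie subgroup, not necessarily closed. We replace $L_{jk}$ by this subgroup with its Lie group topology. By Lemma \ref{sard} every admissible representation is continuous on $L_{jk}$.

Take $A_j=C^*(G_j)$ with the usual comultiplication. It is proper with cancellation and has the polar pair $R_j(g)=g^{-1}$, $\tau^j_t=\id$. Let $\skrC$ be the class of admissible representations on nonzero separable spaces, regarded as families. It is closed under tensor products and conjugation. By Proposition \ref{smooth} it is linked, with $A_{jk}=C^*(L_{jk})$. We put $C^*(G)=A=A_\skrC$ and let $u$ be the representation of $G$ underlying $\Pi$.

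Ad 1. For $g\in G_j$ we have $u(\iota_j(g))=\Pi_j(g)$. Since $\Pi_j\in\Mor(C^*(G_j),A)$, this is a multiplier of $A$ depending strictly continuously on $g$. Hence $u(G)\subset M(A)$, and $\pi\circ u$ is admissible for every representation $\pi$ of $A$. The intertwiners of $\pi$ and $\pi'$ are those of the families $(\pi\circ\Pi_j)$ and $(\pi'\circ\Pi_j)$, that is, those of $\pi\circ u$ and $\pi'\circ u$. In particular $\pi\mapsto\pi\circ u$ is injective. The cyclic subspaces of an admissible representation are separable, so any admissible representation is a direct sum of members of $\skrC$. By Proposition \ref{key} it comes from a representation of $A$.

Ad 2. Apply Propositions \ref{comult} and \ref{antip}. The formulae for $\delta(u_g)$ and $R(u_g)$ hold on the generating subgroups, hence on $G$. Cocommutativity holds on each $B_j$, hence on $A$.

Ad 3. By Lemma \ref{sard} admissibility now means continuity. So the usual group C$^*$-algebra $C$ acts faithfully on the space of $\Pi$, and $D\subset M(C)$. Propositions \ref{key} and \ref{smooth} give $A=[B_1\cdots B_nA]\subset C$. Being stable under multiplication by all $u_g$, the algebra $A$ is an ideal of $C$. Every representation of $C$ is non-degenerate on it, so $A=C$.
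\end{proof}

The theory of separable C$^*$-algebras \cite[\S\S3.3, 8.5, 9.1]{Di} now applies to $G$.

\begin{Cor}
Let $G$ be pairwise finite dimensional.
\begin{enumerate}
\item The classes of irreducible admissible representations form a second countable, locally quasi-compact space, namely the spectrum of $C^*(G)$.
\item Every admissible representation on a separable space is a direct integral of irreducible ones, and Glimm's type {\rm I} dichotomy holds.
\item If $b\in C^*(G)$ is strictly positive, all admissible representations are continuous for the single pseudometric $(g,g')\mapsto\|(u_g-u_{g'})b\|$.
\end{enumerate}
\end{Cor}

\section{Quantum Kac--Moody groups}\label{quant}

We return to the notation of Theorem \ref{main2}. For type $A_2$ the next proposition was obtained in \cite{VY} by direct computation. Our proof covers all types.

\begin{Prop}\label{qsmooth}
For $j\ne k$ we have $\alpha_j(A_j)\alpha_k(A_k)\subset A_{jk}$.
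\end{Prop}

\begin{proof}
If $a_{jk}=0$, then $A_{jk}=A_j\otimes A_k$ and the claim is clear. Assume $a_{jk}\neq0$. Let $C$ be the algebra of continuous functions on $K_{jk,q}$ and $h$ its Haar state. For $\varphi\in C^*$ let $\hat\varphi\in M(A_{jk})$ be obtained by applying $\varphi$ to the matrix elements of each irreducible module. The map $\varphi\mapsto\hat\varphi$ is contractive and turns convolution into the product. A functional that is normal in the GNS representation of $h$ is a norm limit of sums of functionals $h(b\,\cdot\,b')$ with $b,b'$ polynomial. These have finitely supported transforms, by the orthogonality relations. Hence
\begin{equation}\label{RL}
\hat\varphi\in A_{jk}\quad\text{if $\varphi$ is normal in the GNS representation of $h$.}
\end{equation}

We recall the description of this representation. Let $T$ be the maximal torus and $\chi_t$, $t\in T$, the corresponding characters of $C$. For $l\in\{j,k\}$ let $T_l\subset T$ be the circle of the subgroup $SU_{q_l}(2)$. Let $\theta_l$ be the representation of $C$ pulled back from the standard infinite dimensional irreducible representation of $C(SU_{q_l}(2))$. Let $s_{l_1}\cdots s_{l_m}$ be a reduced expression of the longest element of the Weyl group; here $l_1,\dots,l_m$ alternate between $j$ and $k$. Put $\theta=\theta_{l_1}\boxtimes\dots\boxtimes\theta_{l_m}$. By the theorem of Reshetikhin and Yakimov \cite[Theorem 5.2 and \S4]{RY},
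\[
h(c)=\int_T\operatorname{Tr}\big(\varrho\,(\theta\boxtimes\chi_t)(c)\big)\,dt ,
\]
where $\varrho$ is an injective positive trace class operator. The right hand side comes from a faithful normal state on $\skrL(\Hil_\theta)\,\overline\otimes\,L^\infty(T)$. So the GNS representation of $h$ is quasi-equivalent to $\lambda=\int_T^\oplus\theta\boxtimes\chi_t\,dt$. The same theorem in rank one shows that for finitely supported $a\in A_l$ we have $\alpha_l(a)=\hat\varphi$, where $\varphi$ is normal in $\lambda_l=\int^\oplus_{T_l}\theta_l\boxtimes\chi_t\,dt$.

Next, $\chi_t\boxtimes\theta_l\cong\theta_l\boxtimes\chi_{s_l(t)}$. For $t\in T_l$ this is a statement about $SU_{q_l}(2)$, and the equivalence is a diagonal unitary in the standard basis. If $t$ is in the kernel of the $l$-th simple root, then $t$ commutes with $\mathcal U_l$ and the two sides are equal. These two subgroups generate $T$. Moving all characters to the right we obtain
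\[
\lambda_{l_1}\boxtimes\dots\boxtimes\lambda_{l_m}\cong\int^\oplus\theta\boxtimes\chi_{\Phi(t_1,\dots,t_m)}\,dt_1\cdots dt_m,\qquad
\Phi(t_1,\dots,t_m)=\prod_{r}s_{l_m}\cdots s_{l_{r+1}}(t_r).
\]
The map $\Phi$ is a homomorphism of tori. It is onto $T$, as its last two factors already show, so it preserves Haar measure. Hence the above representation is quasi-equivalent to $\lambda$. By \eqref{RL},
\begin{equation}\label{long}
\alpha_{l_1}(a_1)\cdots\alpha_{l_m}(a_m)\in A_{jk}\quad\text{for finitely supported }a_r\in A_{l_r}.
\end{equation}

Let $p\in A_j$ and $p'\in A_k$ be finitely supported central projections, and put $x=\alpha_j(p)\alpha_k(p')$. The power $(xx^*)^m$ contains a factor of the form \eqref{long}, so it lies in $A_{jk}$. As in Proposition \ref{smooth} it follows that $x\in A_{jk}$. Such projections form approximate units, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
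Let $\skrC$ be the class of admissible representations of $K_q$ on nonzero separable spaces. The inclusions $\mathcal U_j\subset\mathcal U_{jk}$ respect $\delta$, $R$ and $\tau$. So $\skrC$ is closed under $\boxtimes$ and under the operations in Proposition \ref{antip}. By Proposition \ref{qsmooth} it is linked. We put $C^*(K_q)=A=A_\skrC$.

Ad 1. Let $C_{jk}\subset A_{jk}$ be the closed span of the products of elements of $\alpha_j(A_j)$ and $\alpha_k(A_k)$ in which both algebras occur. Apply Proposition \ref{key} to the index set $\{j,k\}$ and the finite dimensional representations of $A_{jk}$. Since $\mathcal U_j$ and $\mathcal U_k$ generate $\mathcal U_{jk}$, the irreducible modules of $A_{jk}$ stay irreducible and mutually inequivalent on $C_{jk}$. A C$^*$-subalgebra of a $c_0$-sum of matrix algebras with this property is the whole algebra. Thus $C_{jk}=A_{jk}$, and consequently $\Pi_{jk}(A_{jk})\subset D$.

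If $\pi$ is a representation of $A$, then $\pi\circ\Pi_{jk}$ is a representation of $A_{jk}$. It is non-degenerate, because $\pi$ is non-degenerate on $B_j$ and $B_k$, and it restricts to $\pi\circ\Pi_j$ and $\pi\circ\Pi_k$. So $(\pi\circ\Pi_j)$ is admissible. Conversely, in an admissible representation a closed subspace invariant under all $A_j$ is invariant under all $A_{jk}=C_{jk}$. Hence the representation is a direct sum of members of $\skrC$, and Proposition \ref{key} completes the argument.

Ad 2. Apply Propositions \ref{comult} and \ref{antip}.

Ad 3. Let $p_j\in B_j$ be the image of the projection of $A_j$ supported on the trivial module. Put $r_j=1-p_j$ and $\varepsilon=(q+q^{-1})^{-1}$. If $a_{jk}=0$, then $r_j$ and $r_k$ commute, so $r_jr_k\geq0$.

Let $a_{jk}=-1$. In an irreducible $\mathcal U_{jk}$-module the projections $p_j$ and $p_k$ have rank one and project onto weight vectors. These vectors have different weights unless the highest weight is $m$ times the sum of the two fundamental weights. In that case the modulus of the inner product of the two unit vectors is
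\[
\frac{q-q^{-1}}{q^{m+1}-q^{-m-1}} .
\]
This is the first entry of the $q$-Racah matrix relating the two Gelfand--Tsetlin bases of the zero weight space, computed in \cite{VY}. It is at most $\varepsilon$ for $m\ge1$. So $r_j+r_k\ge1-\varepsilon$ on every nontrivial irreducible module, while $r_j+r_k=0$ on the trivial one. Therefore $(r_j+r_k)^2\ge(1-\varepsilon)(r_j+r_k)$, that is,
\[
r_jr_k+r_kr_j\ge-\varepsilon(r_j+r_k).
\]

We finish with the squaring argument used for spin chains \cite{FNW}. Let $X=\sum_jr_j\in M(A)$ and let $d$ be the largest number of neighbours of a vertex. The above inequalities give $X^2\ge(1-d\varepsilon)X$, and $1-d\varepsilon>0$. So the spectral projection $p$ of $X$ at $0$ belongs to $M(A)$. In each representation it projects onto the invariant vectors. Finally $p=p\,p_1\cdots p_n\in A$.
\end{proof}

\begin{Rem}\label{notT}
There is no such projection $p$ in $C^*(\Lambda_N)$. Indeed, by \eqref{defA} the projection $(\operatorname{ev}_z\otimes\overline{\operatorname{ev}_1})(p)$ would depend continuously on $z\in\tor$. The representations $\operatorname{ev}_z$ are irreducible and mutually inequivalent, so it would be nonzero exactly for $z=1$.
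\end{Rem}

\section{Invariant weights}\label{weights}

We first show that an invariant weight forces local compactness. Step 1 of the proof is an operator form of the argument by which Kustermans and Vaes \cite{KV} prove unitarity of their multiplicative isometry. Step 3 is the classical argument of Weil and Mackey.

\begin{Prop}\label{lc}
Let $(A,\delta)$ be a separable cocommutative C$^*$-bialgebra, proper with cancellation, which has an invariant weight. Then the group $\Gamma$ of unitaries $g\in M(A)$ with $\delta(g)=g\otimes g$ is locally compact in the strict topology.
\end{Prop}

\begin{proof}
We use the objects $(\Hil,\pi,\eta)$ and $W_\rho$ of Lemma \ref{iso}, and one pair $(T,\Omega)$ as in \eqref{TOm} with $\Omega\ne0$. Put $W=W_\pi$.

{\em Step 1.} The flip intertwines $\pi\boxtimes\pi$ with itself, and $W$ intertwines $\pi(\cdot)\otimes1$ with $\pi\boxtimes\pi$. So Lemma \ref{iso} gives
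\begin{equation}\label{pent}
W_{12}W_{13}=W_{13}W_{12},\quad W_{23}W_{12}=W_{12}W_{13}W_{23},\quad W_{23}W_{12}^*=W_{12}^*W_{13}^*W_{23}.
\end{equation}
Exchanging the legs $1$ and $2$ in the first two formulae we get $W_{13}W_{21}=W_{23}W_{21}W_{13}$. Let $Y=W^*W_{21}$. Then
\[
W_{23}Y_{12}W_{13}=W_{12}^*W_{13}^*W_{23}W_{21}W_{13}=W_{12}^*W_{13}^*W_{13}W_{21}=Y_{12},
\]
and hence $W_{23}^*Y_{12}=Y_{12}W_{13}$. Let $\Hil_1$ be the smallest closed subspace with $\Ran Y\subset\Hil\otimes\Hil_1$. The last two formulae show that
\begin{equation}\label{H1}
\Hil_1\otimes\Hil\subset\Ran W,\qquad W^*(\Hil_1\otimes\Hil)\subset\Hil_1\otimes\Hil .
\end{equation}
Moreover $\Hil_1\ne0$. Indeed $W$ and $W^*$ commute with $1\otimes T$, so $(1\otimes T)Y(T\otimes1)=W^*(T\otimes T)W_{21}$. By Assertion 1 of Lemma \ref{iso} and cocommutativity, the matrix element of this operator between $\eta(a)\otimes\Omega$ and $\Omega\otimes\eta(a)$ equals $\|(\pi\boxtimes\pi)(a)(\Omega\otimes\Omega)\|^2$. This is nonzero for a suitable $a$.

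{\em Step 2.} Let $W^{(r)}=W_{01}\cdots W_{0r}$, and let $\Hil_0$ be the closed subspace of those $\xi\in\Hil$ for which $\xi\otimes\Hil^{\otimes r}\subset\Ran W^{(r)}$ for all $r$. Iterating \eqref{H1} we see that $\Hil_1\subset\Hil_0$. For $g\in\Gamma$ the range of $W^{(r)}$ is invariant under $\pi(g)^{\otimes(r+1)}$, so $\Hil_0$ is $\pi(g)$-invariant.

The operator $W_{0,r+1}$ commutes with $W^{(r)}\otimes1$ and thus preserves its range. Hence $W$ preserves $\Hil_0\otimes\Hil$. So does $W^*$, because $W_{0,r+1}^*W^{(r+1)}=W^{(r)}\otimes1$. Since $\Hil_0\otimes\Hil\subset\Ran W$, the restriction $V$ of $W$ to $\Hil_0\otimes\Hil$ is unitary.

{\em Step 3.} By \eqref{pent} the unitaries $V_{12}$ and $V_{13}$ commute, so $V_{12}^*$ and $V_{13}$ commute as well. Therefore the slices $(\id\otimes\omega)V$ generate a commutative von Neumann algebra $L^\infty(Z)$ on $\Hil_0$. We regard $V$ as a measurable map from $Z$ to the Polish group $U(\Hil)$. A unit vector $\xi\in\Hil_0$ defines a probability measure on $Z$; let $m_\xi$ be its image on $U(\Hil)$. Then
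\[
|m_\xi(E)-m_{\xi'}(E)|\le2\|\xi-\xi'\|
\]
for all Borel sets $E$. For $g\in\Gamma$ and every representation $\rho$ on a separable space, Lemma \ref{iso} gives
\begin{equation}\label{cov}
(\pi(g)^*\otimes1)W_\rho(\pi(g)\otimes1)=(1\otimes\rho(g))W_\rho .
\end{equation}
Take $\rho=\pi$. It follows that $m_{\pi(g)\xi}$ and the left translate of $m_\xi$ by $\pi(g)$ agree on all polynomials in the matrix elements and their conjugates. So they are equal.

Fix $\xi$ and a compact set $E\subset U(\Hil)$ with $m_\xi(E)>3/4$. The set
\[
O=\{g\in\Gamma:\|\pi(g)\xi-\xi\|\le1/4\}
\]
is a closed neighbourhood of $1$ in $\Gamma$. For $g\in O$ we have $m_\xi(\pi(g)^{-1}E)=m_{\pi(g)\xi}(E)>1/4$. So $\pi(g)^{-1}E$ meets $E$. Thus $\pi(O)$ lies in the compact set $EE^{-1}$.

{\em Step 4.} Let $\rho$ be faithful and put $F(x,y)=(\omega_{x,y}\otimes\id)W_\rho$. Then $\|F(x,y)\|\le\|x\|\,\|y\|$, and \eqref{cov} says that $\rho(g)F(x,y)=F(\pi(g)x,\pi(g)y)$. By Lemma \ref{iso},
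\[
F(T\pi(b^*)\Omega,\eta(a))=\rho\big((\omega_{\Omega,\Omega}\circ\pi\otimes\id)((b\otimes1)\delta(a))\big)
\]
for $b\in A$ and $a\in\Nideal_h$. By cancellation these elements are total in $\rho(A)$.

Any sequence in $O$ has a subsequence $(g_l)$ such that $\pi(g_l)$ converges in $U(\Hil)$. By the preceding formulae, $g_lc$ and $g_l^*c$ converge in norm for every $c\in A$. So $g_l$ converges strictly to an element of $O$. As $A$ is separable, $\Gamma$ is metrizable, and $O$ is compact.
\end{proof}

\begin{Prop}\label{findim}
Let $G$ be pairwise finite dimensional. Let $\skrC$ be a nonempty class of admissible representations on nonzero separable spaces, closed under tensor products, and suppose that $A_\skrC$ has an invariant weight. Let $U$ be the representation of $G$ defined by a representation of $A_\skrC$. Assume that $U$ has a nonzero invariant linear subspace $\skrV$ on which each $G_j$ acts locally finitely. Then $U$ has a nonzero finite dimensional subrepresentation.
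\end{Prop}

\begin{proof}
The class $\skrC$ is linked, as in Section \ref{class}. By Proposition \ref{lc} the strict closure $\overline G$ of the image of $G$ in $M(A_\skrC)$ is locally compact. It is connected, and $U$ extends to it continuously. Take a unit vector $v\in\skrV$. By the Gleason--Yamabe theorem \cite{MZ} there is a compact normal subgroup $N$ such that $\overline G/N$ is a Lie group and $\|U(g)v-v\|\le1/2$ for $g\in N$. The projection $P$ onto the $N$-fixed vectors commutes with $U$, and $Pv\ne0$.

The image $L$ of $G$ in $\overline G/N$ is a connected Lie subgroup, which we equip with its Lie group topology. It acts on the range of $P$. By Lemma \ref{sard} a finite product of images of the groups $G_j$ contains a neighbourhood of $1$ in $L$. By local finiteness, such a product moves $v$, and hence $Pv$, within a finite dimensional space. So $F_O=\operatorname{span}U(O)Pv$ is finite dimensional for some neighbourhood $O$ of $1$ in $L$. Choose $O$ with $\dim F_O$ minimal, and a neighbourhood $O'$ with $O'O'\subset O$. Then $F_{O'}=F_O$, so $U(O')F_O\subset F_O$. As $O'$ generates $L$, the space $F_O$ is invariant.
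\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Ad 1. In finite type $K$ is a compact Lie group, and the Plancherel weight on $C^*(K)$ is invariant. Otherwise let $\skrV$ be an irreducible integrable highest weight module with strictly dominant highest weight. It is infinite dimensional, since the Weyl group is infinite. It is irreducible under the Chevalley generators and unitarizable \cite[Lemma 9.10 and Theorem 11.7]{Ka}. So its completion is an admissible representation of $K$.

If $C^*(K)$ had an invariant weight, this completion would have a nonzero finite dimensional subrepresentation, by Proposition \ref{findim}. The vectors of $\skrV$ orthogonal to it would form a proper $K$-invariant subspace of finite codimension. By local finiteness this subspace would be invariant under the Chevalley generators. This contradicts irreducibility.

Ad 2. Let $\skrC$ be the class of tensor products described in the theorem. Then $C^*_{\rm ev}(\Lambda_N)=A_\skrC$, and Propositions \ref{comult} and \ref{antip} provide the comultiplication and the polar pair. Write $A$ for this algebra.

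We verify the inversion axiom. Let $\varphi$ be a matrix element of a member of $\skrC$. Let $\rho_{rs}$ be the matrix elements of another member in an orthonormal basis, and $\bar\rho_{rs}$ those of its conjugate. We claim that for $a,b\in A$
\begin{equation}\label{inv}
(\varphi\otimes\rho_{rs})\big(\delta(a)(b\otimes1)\big)=\sum_t\big((\varphi*\rho_{rt})\otimes\bar\rho_{st}\big)\big((a\otimes1)\delta(b)\big).
\end{equation}
For the multipliers $a=u_g$ and $b=u_{g'}$ this is the identity $\rho(g)=\rho(gg')\rho(g')^*$ multiplied by $\varphi(gg')$. Both sides of \eqref{inv} are bilinear and depend only on the images of $a$ and $b$ in one finite dimensional representation. There $A$ and the span of $u(\Lambda_N)$ have the same image, since they have the same commutant. This proves \eqref{inv}.

The functionals $\varphi\otimes\rho_{rs}$ separate the points of $A\otimes A$. So \eqref{inv} shows that the closed span of the pairs $\big((a\otimes1)\delta(b),\,\delta(a)(b\otimes1)\big)$ contains no pair $(0,y)$ with $y\neq0$. It is therefore the graph of a closed map.

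Finally let $\Lambda_N$ act on $L^2(\tor,\compl^N)$ by pointwise multiplication. This is the direct integral of the $\operatorname{ev}_z$, so it comes from a representation of $A$, and also of $C^*(\Lambda_N)$. Each $G_j$ acts locally finitely on the invariant subspace of Laurent polynomials. The linear span of the operators of $\Lambda_N$ contains all constant matrices and $ze_{1N}$, hence the multiplication by $z$. This operator has no eigenvectors, so there is no nonzero finite dimensional subrepresentation. By Proposition \ref{findim} neither algebra has an invariant weight.
\end{proof}

\section{Appendix}

\subsection{Product maps}

\begin{Lem}\label{sard}
Let $H_1,\dots,H_m$ and $L$ be as in Proposition \ref{smooth}, and let
\[
P_r:(H_1\times\dots\times H_m\times H_m\times\dots\times H_1)^r\to L
\]
be the product map. For some $r$ the following holds.
\begin{enumerate}
\item $P_r$ carries absolutely continuous measures to absolutely continuous measures.
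\item The image of $P_r$ has an interior point. Hence a finite product of images of the $H_l$ is a neighbourhood of $1$.
\end{enumerate}
Moreover, a unitary representation of the abstract group $L$ is continuous if it is continuous on each $H_l$.
\end{Lem}

\begin{proof}
The images of the maps $P_r$ are $\sigma$-compact and cover $L$, so one of them has positive Haar measure. By Sard's theorem this $P_r$ is a submersion at some point. So its image has an interior point, and multiplying by the inverse of that point we get Assertion 2. Continuous homomorphisms of Lie groups are real analytic. Thus $P_r$ is an analytic map on a connected manifold, and its critical set is null. Off this set the preimage of a null set is null. This gives Assertion 1.

If $U$ is continuous on each $H_l$, then $U\circ P_r$ is continuous. A local section of $P_r$ shows that $U$ is continuous on a nonempty open set, hence everywhere.
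\end{proof}

\subsection{The isometries of an invariant weight}

Let $(A,\delta)$ be a separable C$^*$-bialgebra, proper with cancellation, and $h$ an invariant weight. Let $(\Hil,\pi,\eta)$ be its GNS triple, with $\eta$ defined on $\Nideal_h=\{a:h(a^*a)<\infty\}$. The appendix on weights in \cite{MNW} shows, without any faithfulness assumption, that $\Hil$ is separable and that there are countably many pairs $(T,\Omega)$, with $T\in\pi(A)'$ positive and $\Omega\in\Hil$, such that
\begin{equation}\label{TOm}
T\eta(a)=\pi(a)\Omega\qquad(a\in\Nideal_h)
\end{equation}
and the operators $T$ sum to $1$. As $h\neq0$, some $\Omega$ is nonzero. The following lemma is the part of the construction of the Kac--Takesaki operator in \cite{MNW} that does not use the antipode.

\begin{Lem}\label{iso}
For each representation $\rho$ of $A$ on a separable space $\Hil_\rho$ there is an isometry $W_\rho$ on $\Hil\otimes\Hil_\rho$ such that:
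\begin{enumerate}
\item $(T\otimes1)W_\rho(\eta(a)\otimes\zeta)=(\pi\boxtimes\rho)(a)(\Omega\otimes\zeta)$ for $a\in\Nideal_h$, $\zeta\in\Hil_\rho$ and each pair $(T,\Omega)$.
\item $W_\rho(\pi(c)\otimes1)=(\pi\boxtimes\rho)(c)W_\rho$ for $c\in M(A)$.
\item If $S$ intertwines $\rho$ with $\rho'$, then $(1\otimes S)W_\rho=W_{\rho'}(1\otimes S)$ and $(1\otimes S)W^*_\rho=W^*_{\rho'}(1\otimes S)$.
\item $W_{\rho\boxtimes\rho'}=(W_\rho)_{12}(W_{\rho'})_{13}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $(e_l)$ be an orthonormal basis of $\Hil_\rho$, and for $a\in\Nideal_h$ and $\zeta\in\Hil_\rho$ put $a_l=(\omega_{e_l,\zeta}\circ\rho)*a\in A$. The partial sums of $\sum_la_l^*a_l$ increase weakly to $(\omega_{\zeta,\zeta}\circ\rho)*(a^*a)$. Since $h$ is a sum of positive functionals and is invariant, $\sum_lh(a_l^*a_l)=\|\zeta\|^2h(a^*a)$. By polarization the formula
\[
W_\rho(\eta(a)\otimes\zeta)=\sum_l\eta(a_l)\otimes e_l
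\]
defines an isometry. Its slices are given by
\[
(\id\otimes\omega_{\zeta',\zeta})(W_\rho)\,\eta(a)=\eta((\omega_{\zeta',\zeta}\circ\rho)*a).
\]

Assertion 1 follows from \eqref{TOm}. It implies Assertion 2, because the operators $T\otimes1$ commute with $(\pi\boxtimes\rho)(c)$ and sum to $1$. The formula for the slices gives the first identity of Assertion 3. Applying that identity to $S^*$ and taking adjoints gives the second. Assertion 4 follows from the same formula and the relation $\varphi*(\varphi'*a)=(\varphi*\varphi')*a$.
\end{proof}

\end{document}
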